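\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\cO{\mathcal O}
\newcommand\cM{\mathcal M}
\newcommand\BN{\mathcal{BN}}
\newcommand\Z{\mathbb Z}
\newcommand\vv{\mathsf v}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\ext{ext}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Pic{Pic}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{An exact criterion for hyperk\"ahler Brill--Noether loci to come from a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of genus $g$ which generates the Picard group of a K3 surface $X$. Feyzbakhsh proved that, for $g\gg0$ and under two coprimality assumptions, the semistable bundles on $C$ of rank $r$ and degree $k(2g-2)$ with the most sections form a moduli space of bundles on $X$. We give a necessary and sufficient numerical condition for this, valid for all $g\ge r+40$ and with no coprimality assumption. In degree $2g-2$ the criterion is valid for all $g\ge11$ and $r<g$, and reads $g-r\lfloor g/r\rfloor<\lfloor g/r\rfloor$. The optimal genus bound in that degree is therefore $g\ge r^2$ when $r\ge4$.
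\end{abstract}
\maketitle

\section{Introduction}

We determine when restriction identifies a moduli space of sheaves on a K3 surface with a Brill--Noether locus of prescribed rank and degree on a hyperplane section. This replaces the hypothesis $g\gg0$ in the main theorem of \cite{Fey22} by an exact condition.

Let $(X,H)$ be a complex polarised K3 surface with $\Pic(X)=\Z H$ and $H^2=2g-2$, and let $C\in|H|$ be any curve. Fix integers $0<k<r$. Let $s$ be the largest integer for which there is a $\mu_H$-semistable sheaf with Mukai vector $\vv=(r,kH,s)$. Explicitly, with $m=\gcd(r,k)$,
\begin{equation}\label{s}
s=\frac{(g-1)k^2+m^2}{r}\ \text{ if }rm\mid (g-1)k^2+m^2,\qquad s=\Big\lfloor\frac{(g-1)k^2}{r}\Big\rfloor\ \text{ otherwise}.
\end{equation}
For $m=1$ this is the normalisation $-2\le\vv^2<2r-2$ of \cite{Fey22}. Let $\cM_X(\vv)$ be the stack of $\mu_H$-semistable sheaves of class $\vv$. They are locally free, by the maximality of $s$. Let $\BN_C$ be the stack of semistable torsion-free sheaves on $C$ of rank $r$ and degree $k(2g-2)$ with $h^0\ge r+s$, with its determinantal structure. The dualities $E\mapsto E^\vee(H)$ and $F\mapsto\mathcal Hom(F,\omega_C)$ exchange $k$ and $r-k$, so we always assume $k\le r/2$.

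\begin{Thm}\label{main}
Assume that
\[
\text{\rm(I)}\ \ g\ge r+40,\qquad\text{or}\qquad\text{\rm(II)}\ \ k=1\ \text{ and }\ g\ge\max\{11,r+1\}.
\]
Then the following are equivalent.
\begin{enumerate}
\item[(a)] Restriction to $C$ defines an isomorphism $\Psi\colon\cM_X(\vv)\to\BN_C$.
\item[(b)] Every $E\in\cM_X(\vv)$ is globally generated and has $H^1(E)=0$.
\item[(c)] Whenever $r+1=\sum\rho_i$ and $k=\sum c_i$ for positive integers with $c_i/\rho_i\le k/r$, we have
\[
\sum_i\Big\lfloor\frac{(g-1)c_i^2+1}{\rho_i}\Big\rfloor<s .
\]
\end{enumerate}
Moreover, each of {\rm(a)} and {\rm(b)} implies {\rm(c)} under the sole assumption $g>r$.
\end{Thm}

When (a) holds, all sheaves in $\BN_C$ are locally free with determinant $\omega_C^{\otimes k}$. If also $\gcd(r,k)=1$, they are stable, because their Jordan--H\"older graded sheaves lie in $\BN_C$ and so have only scalar automorphisms. The Brill--Noether scheme is then a projective hyperk\"ahler manifold of dimension $\vv^2+2$.

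\begin{Cor}\label{canonical}
Let $k=1$, $g\ge11$ and $2\le r<g$, so that $s=\lfloor g/r\rfloor$. Then $\Psi$ is an isomorphism if and only if $g-rs<s$. In particular, it is an isomorphism for all $g\ge\max\{11,r^2\}$, and this bound is optimal for every $r\ge3$.
\end{Cor}

\begin{Cor}\label{effective}
Put $u=r/k$. Then $\Psi$ is an isomorphism for all $g\ge r+\max\{40,\,u^2+u+1\}$. On the other hand, {\rm(a)} fails
\begin{enumerate}
\item[(i)] for $g=r+1+\frac{r+1}{k}\lfloor\frac{r-2}{k}\rfloor=r+u^2+O(u)$, if $k$ divides $r+1$;
\item[(ii)] for some $g>u^2-r-1$, if $\gcd(r,k)=1$ and $u^2\ge2r+2$.
\end{enumerate}
\end{Cor}

For suitable isotropic $\vv$, statement (a) is the heart of Mukai's program \cite{Muk96,Muk01,ABS14,Fey20a,Fey20b}. Feyzbakhsh \cite{Fey22} proved it for $\gcd(r,k)=\gcd(s,k)=1$ and $g\gg0$. Cheng, Li and Wu \cite{CLW22} gave explicit sufficient conditions, also for non-primitive curves, and showed that the differential of $\Psi$ is surjective when $g-1\ge4r^2$. Closely related uniqueness statements for $g=rs$ and $r\le3$ are in \cite{Voi92,BKM24}. The bound $g\ge r^2$ also appears in the computation of higher rank Clifford indices in \cite{FL21}. The cohomology of the \emph{general} sheaf in a moduli space on $X$ is studied in \cite{CNY21}.

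\subsection*{Proof ideas}
We use slope stability only.
\begin{enumerate}
\item To $F\in\BN_C$ we attach, following Lazarsfeld \cite{Laz86}, the kernel $L$ of $H^0(F)\otimes\cO_X\to F$. The semistability of $F$ imposes linear inequalities on the Harder--Narasimhan filtration of $L$. These are a sheaf-theoretic form of the bound on the first wall in \cite{Fey20a,FL21}.
\item We show that the filtration has a step $T$ of rank $s$ and first Chern class $-kH$. This plays the role of the polygon estimate of \cite{Fey20a,Fey22}. Under (c), the quotient $(H^0(F)\otimes\cO_X)/T$ is a bundle $E\in\cM_X(\vv)$ extending $F$.
\item The same computation gives $\Ext^1(T,E(-H))=0$. As in \cite{Fey22}, this controls the scheme structure.
\item If (c) fails, we divide a bundle of rank $r+1$ by a section with a zero, and remove the instability of the quotient by reversing extensions. Hecke modifications of the result do not extend to $X$.
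\end{enumerate}

\subsection*{Outlook}
Neither bound in (II) can be lowered, see Remark \ref{sharp}. The constant $40$ in (I) has not been optimised. For $k\ge2$ we do not decide when (c) is sufficient in the range $r<g<r+40$, and we do not treat $g\le r$.

\subsection*{Plan}
Section \ref{review} collects facts about stable sheaves. Section \ref{restriction} proves the results above, using numerical statements whose proofs are given in Section \ref{location}.

\section{Review: stable sheaves on K3 surfaces}\label{review}

Put $n=g-1$. From now on $n\ge r$. We write a Mukai vector $(\rho,cH,\sigma)$ as $w=(\rho,c,\sigma)$, and use $c(G)$, $\sigma(G)$ for the components of $v(G)$. Then
\[
w^2=2(nc^2-\rho\sigma),\qquad\chi(w,w')=\rho\sigma'+\rho'\sigma-2ncc',\qquad w(-H)=(\rho,\,c-\rho,\,\sigma-2nc+n\rho).
\]
The slope is $\mu_H=c/\rho$, or $+\infty$ for torsion sheaves, and $\mu_H^\pm$ are the extremal Harder--Narasimhan (HN) slopes. The \emph{factors} of a torsion-free sheaf are the torsion-free $\mu_H$-stable quotients in a refinement of its HN filtration. Its \emph{slopes} are the slopes of its factors.

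A $\mu_H$-stable sheaf has $v^2\ge-2$. Conversely, every $w$ with $\rho>0$ and $w^2\ge-2$ is the class of a Gieseker semistable sheaf, and for primitive $w$ these form a projective hyperk\"ahler manifold of dimension $w^2+2$ (a point if $w^2=-2$); see \cite[Chapter 10]{Huy16}. A class of square $-2$ has $\gcd(\rho,c)=1$. Formula \eqref{s} follows from these facts. A globally generated sheaf splits as $G_0\oplus\cO_X^{i}$ with $\Hom(G_0,\cO_X)=0$, and then $\mu_H^-(G_0)>0$.

The curve $C$ is integral. We identify a sheaf $F$ on $C$ with its push-forward to $X$. If $F$ has rank $\rho$ on $C$, then $v(F)=(0,\rho,\deg F-n\rho)$. We set
\[
\mu=\frac kr,\qquad N=n\mu(1-\mu),\qquad\chi=n(2k-r),\qquad\eps=\frac{\vv^2}{2r}=n\mu k-s,
\]
and $\eps_+=\max\{\eps,0\}$, $\eps_-=\min\{\eps,0\}$. By \eqref{s} we have $\eps\le1-2/r$. Define linear functions of $w=(\rho,c,\sigma)$ by
\begin{gather*}
q=\mu\rho-c,\qquad p=n\mu c-\sigma,\qquad q'=(1-\mu)\rho+c,\qquad p'=-n(1-\mu)c-\sigma,\\
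J=p+n(1-\mu)q=p'+n\mu q'.
\end{gather*}
Then $J(\vv)=p(\vv)=\eps$, and $J(F)=2n\mu\rho-\deg F$ for a sheaf $F$ of rank $\rho$ on $C$. For $w=(a,-c,b)$ we write $w^\sharp=(b,c,a)$.

Let $G^{>\mu}$ be the largest subsheaf of a sheaf $G$ with $\mu_H^->\mu$, and put
\[
\eta(G)=-q(G^{>\mu})=\max_{G'\subset G}\big(-q(G')\big)\in\tfrac1r\Z_{\ge0}.
\]

\begin{Lem}\label{basic}
Let $w=(\rho,c,\sigma)$ with $\rho>0$ and $w^2\ge-2$, and put $t=c/\rho$.
\begin{enumerate}
\item[(i)] If $0<t<\mu$, then $p\ge(n-r)\mu\,q/(1+q)$. Here $n-r$ can be replaced by $n-r/2$, unless $w^2=-2$, $c=1$ and $k\rho=r+1$.
\item[(ii)] If $\mu-1<t<0$, then $p'\ge0$.
\item[(iii)] If $t=\mu$, then $p\ge\eps_-\rho/r$. If $t=\mu-1$, then $p'\ge\eps_-\rho/r$.
\item[(iv)] If $t=0$, then $J\ge N-1$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\rho p=ncq+w^2/2$. In (i), $rcq$ is a positive integer and $c/\rho=\mu c/(c+q)\ge\mu/(1+q)$, which gives the claim. The same calculation, with $1-\mu$ and $-c$ in place of $\mu$ and $c$, gives (ii). If $t=\mu$ and $w^2=-2$, then $\vv$ is a multiple of $w$, so $p=\eps\rho/r$. This proves (iii) for $t=\mu$, and twisting by $H$ gives the other case. In (iv), $J=N\rho-\sigma$ and $\sigma\le1$.
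\end{proof}

The function $q/(1+q)$ is increasing and subadditive for $q\ge0$. Hence a torsion-free sheaf $G$ with slopes in $(0,\mu]$ satisfies
\begin{equation}\label{pbound}
p(G)\ge\eps_-\frac{c(G)}k,\qquad\text{and}\qquad p(G)\ge\eps_-\frac{c(G)}k+\frac{(n-r)\mu^2}{1+\mu}\quad\text{if }q(G)\ge\mu .
\end{equation}
For a $\mu_H$-stable sheaf of rank $\rho$ and slope $t\in[\mu-1,\mu]$, Lemma \ref{basic} gives
\begin{equation}\label{Jbound}
J-\eps_-\frac\rho r\ \ge\ \begin{cases}n(1-\mu)q&\text{if }t>0,\\ N-1&\text{if }t=0,\\ n\mu q'&\text{if }t<0.\end{cases}
\end{equation}

\section{Restriction and extension}\label{restriction}

\subsection*{Necessity of the numerical condition}
Call a torsion-free sheaf $G$ \emph{admissible} if $c(G)=k$, $\sigma(G)\ge s$ and its slopes lie in $(0,\mu]$. By \eqref{pbound} we then have $\sigma(G^{\vee\vee})\le s+\eps_+$. So an admissible sheaf is locally free and has $\sigma=s$. Condition (c) says exactly that there is no admissible sheaf of rank $r+1$.

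\begin{Prop}\label{descent}
Suppose that there is an admissible sheaf of rank $r_1>r$, and let $x\in X$. Then there are an admissible sheaf $G$ of rank $r_1$ and a non-zero section of $G$ vanishing at $x$ whose cokernel $Q$ is torsion-free with $\mu_H^+(Q)\le\mu$. In particular, $Q^{\vee\vee}$ is admissible of rank $r_1-1$.
\end{Prop}

\begin{proof}
An admissible $G$ of rank $r_1$ has $h^0(G)\ge r_1+s>r_1$, so it has a non-zero section vanishing at $x$. Since $\mu_H^+(G)<1$, this section does not vanish on a curve. Its cokernel $Q$ is therefore torsion-free and singular at $x$, with $\sigma(Q)=s-1$ and positive slopes. Choose $G$ and the section so that $\eta=\eta(Q)$ is minimal. We must show that $\eta=0$, so suppose $\eta>0$.

\textbf{Step 1.} Let $Q_1=Q^{>\mu}$ and let $S\subset G$ be its preimage. Then $q(S)=\mu-\eta<\mu$. Each factor of $S$ thus has $0\le q<\mu$, and so has slope in $(0,\mu]$. The sheaf $G/S=Q/Q_1$ also has slopes in $(0,\mu]$. Since $q(G/S)>0$, it has a factor $R$ of slope less than $\mu$. Let $R'$ be the direct sum of its other factors.

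The sheaf $S\oplus R\oplus R'$ is admissible, hence locally free. Thus $S$ is a subbundle of $G$, and our section vanishes at $x$ as a section of $S$. Write $v(R)=(\rho,c,\sigma)$. Applying \eqref{pbound} to $S\oplus R'$ gives $p(R)\le\eps_+$, so
\begin{equation}\label{sigmaR}
\sigma>n\mu c-1 .
\end{equation}

\textbf{Step 2.} We claim that $\ext^1(Q_1,R)>\rho$. Put $D=\hom(S,R)-\ext^1(S,R)$. The sequence $0\to\cO_X\to S\to Q_1\to0$ gives
\[
\ext^1(Q_1,R)\ge h^0(R)-h^1(R)-D=\rho+\sigma-D .
\]
By \eqref{sigmaR} it suffices to show $D\le n\mu c-1$.

Let $S_+\subset S$ be the HN step formed by the factors of slope at least $c/\rho$. Then
\[
D\le\chi(S/S_+,R)+\hom(S_+,R),\qquad\hom(S_+,R)\le\rk(S_+)/\rho .
\]
Let $(\rho_i,c_i,\sigma_i)$, for $1\le i\le j$, be the classes of the factors of $S/S_+$, and put $d_i=c\rho_i-c_i\rho\ge1$. As all these classes have square at least $-2$,
\[
D\le\sum_i\Big(\frac{nd_i^2}{\rho\rho_i}+\frac\rho{\rho_i}\Big)+\frac{\rk S}\rho .
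\]
We have $\mu d_i=c(\mu\rho_i-c_i)-c_iq(R)$ and $q(S)<\mu$, so $j\le\sum d_i\le c-1$. Also $j\le c(S)\le k-c$, so $j\le(k-1)/2$. Moreover $\rho\ge c/\mu$, $\rho_i\ge1/\mu$, $\rho/\rho_i\le c$ and $\mu\rk S<k-c+\frac12$. Therefore
\[
D<n\mu^2\frac{(c-1)^2}c+jc+\frac{k-c+\frac12}c .
\]
If $c=1$, then $j=0$ and $D\le k-1\le n\mu-1$. If $c\ge2$, then $\mu\le\frac12$ and $k\le n\mu$ give $D<n\mu\big(c-1+\frac3{2c}\big)-1<n\mu c-1$. This proves the claim.

\textbf{Step 3.} The fibre of $\mathcal Ext^1(Q_1,R)$ at $x$ is the fibre of $R$, of dimension $\rho$. So there is a non-split extension $0\to R\to Q^*\to Q_1\to0$ whose class vanishes in this fibre. The sheaf $S^*=Q^*\times_{Q_1}S$ is an extension of $S$ by $R$, and it has a section with cokernel $Q^*$. In a local splitting $S^*\cong R\oplus S$, the first component of this section represents the local extension class, up to sign. Hence the section vanishes at $x$. Since $S^*\oplus R'$ is admissible, minimality gives $\eta(Q^*)\ge\eta$.

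Let $P=(Q^*)^{>\mu}$ and let $\bar P\subset Q_1$ be its image. Then $\eta\le-q(P\cap R)-q(\bar P)$. All slopes of $R$ are smaller than $\mu$ and all slopes of $Q_1$ are larger, so $P\cap R=0$ and $Q_1/\bar P$ has finite length. Thus the bundle $R$ has finite colength in the torsion-free sheaf $Q^*/P$. So $R=Q^*/P$ and the extension splits, a contradiction.
\end{proof}

\begin{Cor}\label{necessity}
If {\rm(c)} holds, there is no admissible sheaf of rank larger than $r$. If {\rm(c)} fails, then so do {\rm(a)} and {\rm(b)}.
\end{Cor}

\begin{proof}
The first claim follows by descending induction on the rank. If (c) fails, apply Proposition \ref{descent} with $r_1=r+1$ and $x$ a smooth point of $C$. Then $E=Q^{\vee\vee}$ lies in $\cM_X(\vv)$, we have $E/Q=\cO_x$, and $h^0(Q)\ge r+s=\chi(E)$. So (b) fails.

Since $H^0(E(-H))=0$, the bundle $F'=\ker(E|_C\to\cO_x)$ has at least $r+s$ sections. The bundles containing $F'$ with colength one at a smooth point $y\in C$ form an irreducible family, which includes $E|_C$. If $E|_C$ is unstable, then $\Psi$ is not defined. Otherwise the general member of the family is semistable, so it lies in $\BN_C$. Its determinant is $\omega_C^{\otimes k}(y-x)\not\cong\omega_C^{\otimes k}$, so it is not in the image of $\Psi$.
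\end{proof}

\subsection*{Numerical input}
Until the proof of Theorem \ref{main} is complete, we assume (c) and one of (I), (II). The next three statements are proved in Section \ref{location}.

\begin{Lem}\label{Nbig}
We have $N>1+\eps_+$.
\end{Lem}

\begin{Prop}\label{numI}
Assume {\rm(I)}. Let $h\ge r+s$ and suppose that $(h,-r,h-\chi)=\sum w_i+z$ in $\Z^3$, where
\begin{enumerate}
\item[(1)] $w_i=(a_i,-c_i,b_i)$ with $a_i,c_i>0$, $w_i^2\ge-2$ and $q'(w_i)>0$;
\item[(2)] the sum of those $p(w_i^\sharp)$ which are negative is at least $\eps_-$;
\item[(3)] $q'(z)\le0$ and $J(z)\ge\eps_-$.
\end{enumerate}
Then $h=r+s$ and $q'(z)>-1$. Moreover, the sum of the $w_i$ with $(1-\mu)a_i\ge\frac75c_i$ equals $(s,-k,r+\beta)$ for some $\beta\ge0$.
\end{Prop}

\begin{Prop}\label{numII}
Assume {\rm(II)}, and put $f(c,d)=\frac{ncd}{c+d}+c+d-\frac1{c+d}$. Let $(c_i,d_i)$ be pairs of positive integers whose sum $(r_1,s_1)$ satisfies $s_1\ge s$ and $r_1+s_1\le r+s$. If
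\[
\sum_i\lceil f(c_i,d_i)\rceil\le2nr_1/r,
\]
then there are exactly two pairs, namely $(1,s-1)$ and $(r-1,1)$.
\end{Prop}

\subsection*{From the surface to the curve}

\begin{Lem}\label{rigid}
Let $G$ be torsion-free of class $(r,k,s+j)$ with slopes in $(0,1)$. If $j\ge2n\eta(G)$, then $j=\eta(G)=0$.
\end{Lem}

\begin{proof}
By Lemma \ref{basic}, a factor of slope at most $\mu$ has $\sigma\le n\mu^2\rho-n\mu q-\eps_-\rho/r$. A factor $w$ of larger slope has $p'(w(-H))\ge0$, that is, $\sigma\le n\mu^2\rho-n(1+\mu)q$. The values of $q$ on these two kinds of factors add up to $\eta(G)$ and $-\eta(G)$. Summing gives $j\le\eps_++n\eta(G)$, so $n\eta(G)<1$. As $n\ge r$, we get $\eta(G)=0$ and then $j=0$.
\end{proof}

The next proof uses an elementary modification, as in Bogomolov's restriction theorem \cite[Section 7.3]{HL10}.

\begin{Lem}\label{semistable}
For every $E\in\cM_X(\vv)$, the restriction $E|_C$ lies in $\BN_C$.
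\end{Lem}

\begin{proof}
We have $h^0(E|_C)\ge h^0(E)\ge r+s$. Suppose that $E|_C$ has a torsion-free quotient $F_2$ of rank $\rho$ with $J(F_2)>0$. The kernel $E'$ of $E\to F_2$ lies between $E(-H)$ and $E$, so its slopes lie in $[\mu-1,\mu]$. Since $J(E')-\eps_-<\eps_+$, \eqref{Jbound} and Lemma \ref{Nbig} show that it has no factor of slope $0$.

Let $E_1\subset E'$ be the HN step with positive slopes, and put $E_2=(E'/E_1)(H)$. By \eqref{Jbound}, both $\eta_1=q(E_1)$ and $\eta_2=q'(E'/E_1)=-q(E_2)$ lie in $[0,1)$. From $c(E')=k-\rho$ we get $\eta_1-\eta_2=\rho-\rk E_2$, so both sides vanish. Thus $G=E_1\oplus E_2$ has rank $r$, $c(G)=k$, $\eta(G)=\eta_2$, and
\[
\sigma(G)=s-\deg F_2+2nc(E_2)=s+J(F_2)+2n\eta_2 .
\]
This contradicts Lemma \ref{rigid}.
\end{proof}

\subsection*{From the curve to the surface}
Fix $F\in\BN_C$. Semistability says that $J\ge0$ on the subsheaves of $F$.

\begin{Lem}\label{wall}
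Let $Q$ be a sheaf on $X$ with $\mu_H^-(Q)\ge0$, and let $Q\to F$ be a morphism whose kernel $B$ is torsion-free with $\mu_H^+(B)\le0$. Then $J(Q)\ge\eps_-\min\{1,\rk(Q)/r\}$.
\end{Lem}

\begin{proof}
By Lemmas \ref{basic} and \ref{Nbig}, $J\ge0$ on torsion-free sheaves with slopes in $(\mu-1,\mu)$. Let $Q_1\subset Q$ be the largest subsheaf with $\mu_H^-\ge\mu$. Let $B_1\subset B\cap Q_1$ be the largest subsheaf with $\mu_H^->\mu-1$. The torsion of $Q_1/B_1$ embeds in $F$; let $Q_2$ be the quotient by it. Then $J(Q)\ge J(Q_1)\ge J(Q_1/B_1)\ge J(Q_2)$, and we may assume $Q_2\ne0$.

The sheaf $B_2=(B\cap Q_1)/B_1$ embeds in $Q_2$, and $Q_2/B_2$ is a subquotient of $F$. Hence $Q_2(-H)\subset B_2$, and
\[
\mu-1\le\mu_H^-(Q_2)-1\le\mu_H(Q_2)-1\le\mu_H(B_2)\le\mu-1 .
\]
So $Q_2$ is $\mu_H$-semistable of slope $\mu$, and $\rk Q_2=c(Q_2/B_2)\le r$. Now apply Lemma \ref{basic}(iii).
\end{proof}

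Put $V=H^0(F)$ and $h=\dim V$. Let $F'\subset F$ be the subsheaf generated by $V$, of rank $r'$, and define $L$ by
\[
0\to L\to V\otimes\cO_X\to F'\to0 .
\]
The sheaf $L$ is locally free and has no sections. Its slopes are negative, because a $\mu_H$-stable subsheaf of $V\otimes\cO_X$ of slope $0$ has double dual $\cO_X$.

\begin{Lem}\label{reflect}
For every HN step $T\subset L$ there is a sheaf $T^\sharp$ of class $v(T)^\sharp$ with $\mu_H^-(T^\sharp)>0$, and a morphism $T^\sharp\to F$ whose kernel is torsion-free with $\mu_H^+\le0$. Consequently,
\begin{equation}\label{top}
p\big(v(L')^\sharp\big)\ge\eps_-\qquad\text{for every subsheaf }L'\subset L .
\end{equation}
\end{Lem}

\begin{proof}
Let $v(T)=(a,-c,b)$ and $Q=(V\otimes\cO_X)/T$. The kernel $L/T$ of $Q\to F$ has no sections, so $H^0(Q)=V$. Write $Q=Q_0\oplus\cO_X^i$ with $\Hom(Q_0,\cO_X)=0$. Riemann--Roch gives $h^1(Q_0)=a+b-h+i$. The universal extension
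\[
0\to H^1(Q_0)\otimes\cO_X\to T^\sharp\to Q_0\to0
\]
has class $(b,c,a)$, is globally generated, and has no non-zero map to $\cO_X$. The composite $T^\sharp\to Q_0\to F$ has the required kernel.

The function $p(w^\sharp)=n\mu c-a$ is minimised, among subsheaves of $L$, by the HN step $T_0$ formed by the factors on which it is negative. These factors have $q(w^\sharp)\le0$ by Lemma \ref{basic}(i). So $p(T_0^\sharp)\ge J(T_0^\sharp)\ge\eps_-$ by Lemma \ref{wall}.
\end{proof}

\begin{Prop}\label{vertex}
We have $h=r+s$ and $r'=r$, and $L$ has an HN step $T$ of class $(s,-k,r)$ with $\mu_H^-(T)>\mu-1$.
\end{Prop}

\begin{proof}
\textbf{Case (I).} Let $L_1\subset L$ be the HN step with slopes larger than $\mu-1$, and let $w_i$ be the classes of its factors. Put $Q=(V\otimes\cO_X)/L_1$ and $z=v(Q)-v(F)$. Then $J(z)=J(Q)\ge\eps_-$ by Lemma \ref{wall}, and $q'(z)=q'(L/L_1)-(r-r')\le r'-r$. In view of \eqref{top}, Proposition \ref{numI} applies. It gives $h=r+s$, $r'=r$, and an HN step $T\subset L_1$ of class $(s,-k,r+\beta)$ with $\beta\ge0$.

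Suppose $\beta\ge1$. The sheaf $T^\sharp$ has class $(r+\beta,k,s)$ and is not admissible, by Corollary \ref{necessity}. So $P=(T^\sharp)^{>\mu}$ is non-zero. It has no zero-dimensional subsheaf, hence $-q(P)\ge1/r$. Lemma \ref{wall} gives
\[
p(P)=J(P)-n(1-\mu)q(P)>\eps_-\frac{c(P)}k+1-\mu .
\]
The quotient $R=T^\sharp/P$ has slopes in $(0,\mu]$ and $q(R)\ge\mu$, and $p(P)+p(R)=\eps$. By \eqref{pbound} we get $\eps_+>1-\mu$. Hence $\eps_-=0$, $k\ge3$ and $p(R)<\mu$.

On the other hand, \eqref{pbound} gives $p(R)\ge\nu\mu^2/(1+\mu)$ with $\nu=n-r$. Suppose first that $b=(r+1)/k$ is an integer dividing $g$. Condition (c) for $k$ copies of $(b,1)$ gives $kg/b\le s-1\le n\mu k-1$, that is, $\nu\mu\ge b\ge2$. In all other cases Lemma \ref{basic}(i) allows us to take $\nu=n-r/2$, and then $\nu\mu\ge k/2\ge\frac32$. Either way $p(R)\ge\mu$, a contradiction.

\textbf{Case (II).} Let $W\subset V$ be any subspace of dimension $r+s$. A non-zero map from the subsheaf generated by $W$ to $\cO_C$ is split by an element of $W$. Removing such summands, we get $W_1\subset W$ generating a subsheaf $F_1\subset F$ of rank $r_1\ge1$, with $\Hom(F_1,\cO_C)=0$ and $s_1:=\dim W_1-r_1\ge s$.

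The kernel $L_1$ of $W_1\otimes\cO_X\to F_1$ contains $W_1\otimes\cO_X(-H)$, so its slopes lie in $[-1,0)$. A stable quotient of slope $-1$ would have double dual $\cO_X(-H)$. This is impossible, because
\[
\Hom(L_1,\cO_X(-H))\subset\Ext^1_X(F_1,\cO_X(-H))=\Hom_C(F_1,\cO_C)=0 .
\]
So the factors of $L_1$ have classes $(c_i+d_i,-c_i,b_i)$ with $c_i,d_i\ge1$. The integers $c_i+d_i+nc_i-b_i$ are at least $f(c_i,d_i)$, and their sum is $\deg F_1\le2nr_1/r$.

By Proposition \ref{numII}, $r_1=r$ and there are two factors, of classes $(s,-1,b_1)$ and $(r,1-r,b_2)$. The first has the larger slope. Condition (c) says $g<(r+1)s$, so $b_1\le r$. The maximality of $s$ gives $b_2\le s-\chi$. But $b_1+b_2=r+s-\chi(F_1)\ge r+s-\chi$. Hence $b_1=r$ and $F_1=F$.

Thus every $W$ generates $F$. If $h>r+s$, we could choose $W$ in the kernel of a surjection $F\to\cO_x$. So $W=V$, $L_1=L$, and $T$ is the first factor.
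\end{proof}

\begin{Prop}\label{extend}
The sheaf $Q=(V\otimes\cO_X)/T$ lies in $\cM_X(\vv)$, and $Q|_C=F$ and $L/T=Q(-H)$. If $F=E|_C$ with $E\in\cM_X(\vv)$, then $H^0(E)=V$ and evaluation induces an isomorphism $Q\cong E$.
\end{Prop}

\begin{proof}
We have $v(Q)=\vv$ and an exact sequence $0\to B\to Q\to F'\to0$ with $B=L/T$. Put $Q_1=Q^{>\mu}$ and $\eta=\eta(Q)$. Lemma \ref{wall} for $Q_1$ gives
\[
J(Q/Q_1)-\eps_-\rk(Q/Q_1)/r\le\eps_+ .
\]
By \eqref{Jbound}, $Q/Q_1$ has no factor of slope $0$, and $n(1-\mu)\eta<1$. The torsion of $Q$ embeds in $F$, so if it were non-zero we would have $\eta\ge1$. Thus $Q$ is torsion-free.

Since $r'=r$, the kernel $B/Q(-H)$ of $Q|_C\to F'$ has finite length $j$. The sheaf $B(H)$ has class $(r,k,s+j)$ and the same slopes as $Q$, and these lie in $(0,1)$. As $Q_1|_C\subset Q|_C$, the image of $Q_1$ in $F$ has rank $\rk Q_1$ and degree at least $2nc(Q_1)-j$. The semistability of $F$ gives $j\ge2n\eta$. By Lemma \ref{rigid}, $j=\eta=0$. Hence $Q\in\cM_X(\vv)$ and $F'=Q|_C$. This has the same degree as $F$, so $F'=F$.

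If $F=E|_C$, then $H^0(E)\subset V$ has dimension at least $r+s$, so it equals $V$. As $\Hom(T,E(-H))=0$, evaluation factors through a map $Q\to E$ which is an isomorphism on $C$. Its determinant is a non-zero constant.
\end{proof}

\begin{Prop}\label{vanish}
With $T$ and $Q$ as above, $\Hom(T,Q(-H))=\Ext^1(T,Q(-H))=0$.
\end{Prop}

\begin{proof}
The first vanishing follows from the slopes. Take an extension $0\to Q(-H)\to G\to T\to0$. It has the class of $L$, and its slopes lie in $[\mu-1,0)$. If $B$ is a torsion-free quotient of $G$ of slope $\mu-1$, then $Q(-H)\to B$ is generically surjective. Otherwise its cokernel would give a quotient of $T$ of slope at most $\mu-1$.

In case (I), let $z$ be the sum of the classes of the factors of slope $\mu-1$, and let $w_i$ be the classes of the others. We have just seen that $z$ has rank at most $r$, so $J(z)\ge\eps_-$. The function $p(w^\sharp)$ is non-negative on subsheaves of $Q(-H)$, because $N>1$. By \eqref{top} it is therefore at least $\eps_-$ on subsheaves of $G$. So Proposition \ref{numI} applies. In case (II), Proposition \ref{numII} applies to the factors of $G$.

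In both cases $G$ has a torsion-free quotient $B$ of rank $r$ and slope $\mu-1$. The bundle $Q(-H)$ then has finite colength in $B$, so it equals $B$. Thus the extension splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{necessity}, it remains to deduce (a) and (b) from (c). Lemma \ref{semistable} and Propositions \ref{vertex} and \ref{extend} give (b).

Let $S$ be a scheme of finite type over $\mathbb C$, and let $\pi$ denote the projections to $S$. Consider a flat family $\mathcal F$ of sheaves in $\BN_C(\mathbb C)$. Each has exactly $r+s$ sections. So the determinantal equations hold on $S$ if and only if $\pi_*\mathcal F$ is locally free of rank $r+s$ and commutes with base change. For a family $\mathcal E$ in $\cM_X(\vv)$, the sheaf $\pi_*\mathcal E$ has these properties by (b). Since $H^0(E)=H^0(E|_C)$ on each fibre, cohomology and base change shows that $\pi_*(\mathcal E|_{C\times S})=\pi_*\mathcal E$ has them too. This defines $\Psi$.

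Conversely, let $\mathcal F\in\BN_C(S)$. The evaluation $\pi^*\pi_*\mathcal F\to\mathcal F$ on $X\times S$ is surjective, with $S$-flat kernel $\mathcal L$. In the relative Quot scheme of $\mathcal L$, let $Z$ be the open set of quotients $B$ with $B(H)\in\cM_X(\vv)$ whose kernel $T$ has $\mu_H^-(T)>\mu-1$. By Proposition \ref{extend} and the uniqueness of HN filtrations, $Z\to S$ is bijective on closed points. A relative Quot scheme of a flat family is \'etale over the base wherever $\Hom(T,B)=\Ext^1(T,B)=0$ \cite[Section 2.2]{HL10}. So $Z\cong S$ by Proposition \ref{vanish}.

Let $\mathcal T\subset\mathcal L$ be the universal kernel. Then $\pi^*\pi_*\mathcal F/\mathcal T$ is a flat family in $\cM_X(\vv)$ which restricts to $\mathcal F$, and it depends functorially on $\mathcal F$. If $\mathcal F=\mathcal E|_{C\times S}$, then the kernel of $\pi^*\pi_*\mathcal E\to\mathcal E$ defines a section of $Z$, so it equals $\mathcal T$. We have constructed an inverse of $\Psi$.
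\end{proof}

\begin{Rem}\label{sharp}
Let $k=1$. For $(g,r)=(10,3)$, condition (c) holds. A smooth $C$ carries a line bundle $A$ of degree $6$ with $h^0(A)\ge2$. Then $A^{\oplus3}$ lies in $\BN_C$ and is not simple, so (a) fails. For $g=r$, condition (c) holds again. The dual $E$ of $\ker(H^0(\cO_X(H))\otimes\cO_X\to\cO_X(H))$ lies in $\cM_X(\vv)$. The equation of $C$ gives a surjection $E|_C\to\cO_C$, so $E|_C$ is unstable.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{canonical}]
For $k=1$, condition (c) reads $g<(r+1)s$. It holds when $s\ge r$ and fails for $g=r^2-1$. The optimality for $r=3$ is in Remark \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{effective}]
An admissible sheaf of rank $r+1$ has $q=\mu$ and $p=\eps$. By \eqref{pbound} this forces $(n-r)\mu^2/(1+\mu)<1$, that is, $n-r<u^2+u$. This proves the first claim.

In (i), put $b=(r+1)/k$ and $i=\lfloor(r-2)/k\rfloor$, so that $g=b(k+i)$. Then $nk^2=rk(k+i)+ki$, so $s=k(k+i)$. Hence $k$ copies of $(b,1)$ violate (c).

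In (ii), among the $r$ largest integers $n$ with $nk^2\le r^2-2$ there is one with $nk^2\equiv-2\pmod r$. It satisfies $n>u^2-r-2\ge r$ and $s\le r-1$. Then $nk^2+1=rs+r-1\ge(r+1)s$, so the single pair $(r+1,k)$ violates (c).
\end{proof}

\section{Location of the Harder--Narasimhan step}\label{location}

We now prove Lemma \ref{Nbig} and Propositions \ref{numI} and \ref{numII}. We use (c) only for the single pair $(r+1,k)$, where it says
\begin{equation}\label{corner}
nk^2+1<(r+1)s .
\end{equation}
This gives $\eps_+\le n\mu^2$. For $k=1$ it also gives $s\ge2$, because $g>r$. Hence $n\mu\ge2-\mu$ for every $k$.

\subsection*{Case (I)}
Put $\tau=\mu(1-\mu)$ and $\lambda=n\mu$. We have $n\ge41$, so $\lambda\ge\max\{41\mu,2-\mu\}$. Define
\[
N'=39\tau\quad\text{if }\mu>\tfrac17,\qquad N'=\lambda\big(1-\tfrac{11}5\mu\big)\quad\text{if }\mu\le\tfrac17,\qquad A=\tfrac57N'-1 .
\]

\begin{Lem}\label{constants}
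We have $N-1-\eps_+\ge\frac34$ and
\begin{gather}
N-1-\tfrac4n>(3+\mu)\eps_++4\mu,\label{C1}\\
A\min\{1-\mu,\ N-1-\eps_+\}>\eps_++\mu .\label{C2}
\end{gather}
\end{Lem}

\begin{proof}
Let $\mu>\frac17$, so that $N\ge41\tau>5$. We use $\eps_+<1$. Inequality \eqref{C1} follows from $36\mu-41\mu^2>4.1$ on $[\frac17,\frac12]$. We have $A>2$, and $A>3$ if $\mu\ge\frac13$. Hence $A(1-\mu)>1+\mu$, which gives \eqref{C2}.

Let $\mu\le\frac17$. Using $\eps_+\le\lambda\mu$, the three claims follow from
\[
\lambda(1-2\mu)\ge\tfrac74,\qquad\lambda(1-4\mu-\mu^2)>1.1+4\mu,\qquad\lambda(15-61\mu)>21+28\mu .
\]
These hold at $(\mu,\lambda)=(\frac1{21},\frac{41}{21})$ and at $(\frac17,\frac{41}7)$. For $\mu\le\frac1{21}$ we have $\lambda\ge\frac{41}{21}$, and they follow by monotonicity. For $\mu\ge\frac1{21}$ we may replace $\lambda$ by $41\mu$, and they follow by concavity in $\mu$.
\end{proof}

In particular, Lemma \ref{Nbig} holds in case (I).

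\begin{proof}[Proof of Proposition \ref{numI}]
Put $\delta=h-r-s$. For $w=(a,-c,b)$ define
\[
\Lambda(w)=(1+N)c-(1-\mu)a-\mu b=(1-\mu)p(w^\sharp)-q(w^\sharp)=\mu p'(w)-q'(w).
\]
Then $\Lambda(h,-r,h-\chi)=\eps-\delta$.

\textbf{Step 1.} We bound $\Lambda$ from below on each summand. Let $w$ be one of the $w_i$, and put $y=(1-\mu)a/c>1$. Then $(1-\mu)p(w^\sharp)=c(N-y)$ and $q'(w)=c(y-1)$. The inequality $ab\le nc^2+1$ gives
\begin{equation}\label{loss}
\Lambda(w)\ge\frac{c(N-y)(y-1)}y-\frac\tau{cy}.
\end{equation}

If $y>N$, then $p(w^\sharp)<0$. So $q(w^\sharp)\le0$ by Lemma \ref{basic}(i), and $\Lambda(w)\ge(1-\mu)p(w^\sharp)$.

If $\frac75\le y\le N$, we use $\frac\tau{cy}\le\frac{\tau c}y=\frac cn+\frac{c(N-y)}{ny}$. Since $\frac{n+1}{ny}<\frac34$, we get
\[
\Lambda(w)\ge\tfrac14(1-\mu)p(w^\sharp)-\frac cn .
\]

If $y<\frac75$, consider the positive integer $e=rq'(w)$. We have $e+kc=(r-k)(a-c)\ge r-k$. So $ekc\ge e+kc-1\ge r-2k$, and $cq'(w)\ge\max\{\frac1r,\frac{1-2\mu}k\}$. The number $N-\tau/(cq'(w))$ is therefore at least $(n-r)\tau\ge39\tau$. For $\mu\le\frac17$, using $k\le\lambda$, it is also at least
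\[
\lambda\frac{(1-\mu)(1-3\mu)}{1-2\mu}\ge\lambda\big(1-\tfrac{11}5\mu\big).
\]
So it is at least $N'$, and \eqref{loss} gives $\Lambda(w)\ge Aq'(w)$.

Finally, hypothesis (3) gives $\Lambda(z)\ge\mu\eps_-+(1+n\mu^2)|q'(z)|$.

\textbf{Step 2.} Write the sum of the $w_i$ with $y\ge\frac75$ as $\mathsf t=(s-\alpha,-k-\gamma,r+\beta)$. Let $\mathsf b$ be the sum of $z$ and the other $w_i$. Put $\theta=(1-\mu)(p(\mathsf t^\sharp)-\eps_-)$, which is non-negative by (2). Step 1 and (2) give
\[
\Lambda(\mathsf t)\ge(1-\mu)\eps_-+\frac\theta4-\frac{k+\gamma}n .
\]
Adding the other summands and using $k/n\le\mu$, we obtain
\begin{equation}\label{budget}
\frac\theta4+A\,q'(\mathsf b-z)+(1+n\mu^2)|q'(z)|\le\eps_+-\delta+\mu+\frac\gamma n .
\end{equation}
All terms on the left are non-negative. From the definitions,
\[
\theta=(1-\mu)(\eps_++\alpha)+N\gamma,\qquad q'(\mathsf b)=(1-\mu)(\delta+\alpha)+\gamma,
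\]
and so
\begin{equation}\label{identity}
\theta-q'(\mathsf b)=(1-\mu)(\eps_+-\delta)+(N-1)\gamma .
\end{equation}

The left side of \eqref{identity} is at most $\theta+|q'(z)|$. Hence \eqref{budget} gives $(N-1-\frac4n)\gamma\le(3+\mu)\eps_++4\mu$, and $\gamma\le0$ by \eqref{C1}. Now \eqref{budget} and \eqref{C2} give
\[
q'(\mathsf b)<\min\{1-\mu,\ N-1-\eps_+\}.
\]
By \eqref{identity} this excludes $\gamma\le-1$, so $\gamma=0$. Then $\theta\ge0$ gives $\alpha\ge0$, and $q'(\mathsf b)<1-\mu$ gives $\alpha=\delta=0$.

Since $\eps_++\mu<1+n\mu^2$, \eqref{budget} also gives $|q'(z)|<1$. Finally, $\mu(\eps+\beta)=\Lambda(\mathsf b)\ge\mu\eps_-$, so the integer $\beta$ is non-negative.
\end{proof}

\subsection*{Case (II)}
Here $r,s\ge2$ and $n\ge10$, and \eqref{s} and \eqref{corner} say that
\begin{equation}\label{range}
rs-1\le n\le rs+\min\{r,s\}-2 .
\end{equation}
These conditions are symmetric in $r$ and $s$. They imply $r+s\ge6$, and $s\ge5$ if $r=2$. We have $r^2(N-1-\eps_+)\ge rs(r-1)-r^2-r+1>0$, which proves Lemma \ref{Nbig}.

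\begin{proof}[Proof of Proposition \ref{numII}]
Let $j$ be the number of pairs. Since $f>n/2$, we have $j\le3$. Put $\varphi(c,d)=cd/(c+d)$. Its partial derivatives are $(d/(c+d))^2$ and $(c/(c+d))^2$. So $\sum\varphi(c_i,d_i)$ does not increase if we move part of some $c_i$ to a pair with smaller or equal ratio $d/c$, or part of some $d_i$ to a pair with larger or equal ratio. For $j\ge2$ and real $c_i,d_i\ge1$, such moves lead to the pairs $(1,s_1-j+1)$, $(r_1-j+1,1)$ and $j-2$ copies of $(1,1)$. Bounding each $1/(c_i+d_i)$ by $\frac12$, we get
\begin{equation}\label{hook}
\sum f(c_i,d_i)\ge n\Big(\frac j2+1-\frac1{s_1-j+2}-\frac1{r_1-j+2}\Big)+r_1+s_1-\frac j2 .
\end{equation}

\textbf{Step 1.} Suppose $j=3$, so that $r_1,s_1\ge3$. If $r_1<r$, the coefficient of $n$ in \eqref{hook} is at least $2-\frac1{r_1-1}\ge2-\frac2{r_1+1}\ge\frac{2r_1}r$, a contradiction. So $(r_1,s_1)=(r,s)$, and
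\[
n\Big(\frac1{r-1}+\frac1{s-1}-\frac12\Big)\ge r+s-\frac32 .
\]
By symmetry we may assume $r\le s$. By \eqref{range}, the left side is at most $0$ if $r\ge5$, at most $6$ if $r=4$, and at most $3+\frac4{s-1}$ if $r=3$. This leaves $r=s=3$ and $n=10$. Then all pairs are $(1,1)$, and $3\lceil f(1,1)\rceil=21>2n$. Hence $j\le2$.

\textbf{Step 2.} Suppose $j=2$ and $r_1<r$, so that $r\ge3$. For real $c,d\ge1$, the ratio $f(c,d)/c$ decreases in $c$. So after multiplying both $c_i$ by $(r-1)/r_1$ we have $\sum f\le2n(r-1)/r$. But $n/s\le r+1-2/s$, so \eqref{hook} gives
\[
\sum f-\frac{2n(r-1)}r\ge\frac{n(r-2)}{r(r-1)}+s-3+\frac2s>0,
\]
a contradiction. If $j=1$, the same monotonicity and the fact that $f$ increases in $d$ give $f(r,s)\le2n$. So in all remaining cases we may assume $(r_1,s_1)=(r,s)$ and $\sum f\le2n$.

\textbf{Step 3.} Suppose that the pairs are not the stated ones. If $j=2$, order them so that $d_1/c_1\ge d_2/c_2$. Then $d_1\le s-2$ or $c_1\ge2$. Exchanging $r$ with $s$ and $c$ with $d$ if necessary, the moves above give $s\ge3$ and
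\[
\sum\varphi(c_i,d_i)\ge\varphi(1,s-2)+\varphi(r-1,2)=2-\Delta,\qquad\text{where }\Delta=\frac1{s-1}-\frac{r-3}{r+1}.
\]
The same holds for $j=1$, because $\varphi$ is superadditive. Since $r+s\ge6$, we have $\sum1/(c_i+d_i)<1$. So $\sum f\le2n$ implies $n\Delta>r+s-1$. This contradicts \eqref{range}:
\begin{itemize}
\item if $r=2$, then $s\ge5$ and $n\Delta\le\frac{2s}{s-1}+\frac{2s}3\le s+1$;
\item if $r=3$, then $n\Delta\le3+\frac4{s-1}\le s+2$;
\item if $r\ge4$, then $\Delta>0$ and $n<s(r+1)$ give $n\Delta<\frac32(r+1)-3(r-3)\le\frac92$.\qedhere
\end{itemize}
\end{proof}

\end{document}
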